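\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Sym}[1]{\mathfrak S_{#1}}
\newcommand{\lR}{\ell_{\mathcal R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title[Asymptotic representation theory of type E]
{Reflection length in the asymptotic representation theory of type E
and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Thoma parameters of the extreme characters of the Coxeter
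group $E(\infty)$. In types A, B and D these parameters fill an infinite
dimensional set. In type E they are quantized: every extreme character
restricts to the infinite symmetric group as the reflection function
$q^{\lR}$, with $q=0$ or $q=\pm1/N$. All these values occur. The character
is unique when $|q|\ge1/2$, and there is a continuum of them when
$|q|\le1/3$.

We apply the method to the infinite Coxeter groups $E(n)$ of finite rank. The
supremum of the values of their non-linear extreme characters on a reflection
is $1/2+O(1/n)$, and the least dimension of a non-linear irreducible unitary
representation is $2^n$ up to a polynomial factor. Finally, we solve the
extension problem for Thoma characters for all simply-laced Coxeter groups
with an infinite, connected, locally finite, triangle-free diagram.
\end{abstract}

\maketitle

\section{Introduction}

Length functions are a basic source of positive definite functions on groups.
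Haagerup \cite{Ha} discovered this for the word length $\ell_S$ on a free
group, and Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS} showed that
$q^{\ell_S}$ is positive definite on any Coxeter group when $-1\le q\le1$.
These functions are usually not central. A positive definite function which
is central and equals $1$ at the identity is called a \emph{character}, and
the basic problem of asymptotic representation theory is to find the extreme
ones. For the infinite symmetric group $\Sym\infty$ it was solved by Thoma
\cite{Th}. His parameters are two sequences $\alpha,\beta$, which Vershik and
Kerov \cite{VK} identified with the frequencies of rows and columns of growing
Young diagrams.

The central counterpart of $\ell_S$ is the reflection length $\lR$. On
$\Sym\infty$ it is the least number of transpositions in a factorization, and
it defines the \emph{reflection function}
\[ \phi_q(\sigma):=q^{\lR(\sigma)},\qquad \sigma\in\Sym\infty . \]
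This function is a character exactly when $q$ belongs to
\[ \QQ:=\{0\}\cup\{\pm1/N: N=1,2,\dots\}, \]
and it is then extreme. For $q=1/N$ it is the Schur--Weyl character, with
$\alpha_1=\dots=\alpha_N=1/N$. Bo\.zejko and Gu\c t\u a \cite{BG} built Fock
spaces from it. Bo\.zejko, Do{\l}\k{e}ga, Ejsmont and Gal \cite{BDEG}
classified its positive definite analogues in types B and D, and pointed out
that centrality seems to force discreteness of the parameters.

In the classical types this discreteness is a property of one particular
family of functions. The groups $B(\infty)$ and $D(\infty)$ retract onto
$\Sym\infty$, so all Thoma characters extend to them; see Hirai and Hirai
\cite{HH} for the full list of their characters. In this paper we pass to the
next series of Coxeter groups, given by the diagram $E_\infty$:
\[
\begin{array}{ccccccccccc}
 & & & & t\\
 & & & & |\\
s_1&\text{---}&s_2&\text{---}&s_3&\text{---}&s_4&\text{---}&s_5&\text{---}&\cdots
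\end{array}
\]
We put $E(n)=\langle t,s_1,\dots,s_{n-1}\rangle\supset\Sym n$ and
$E(\infty)=\bigcup_nE(n)$. The group $E(n)$ is the Weyl group of the plane
blown up at $n$ points \cite{Mc}. For $n\ge10$ it has a subgroup of finite
index with a non-abelian free quotient \cite{MV}, so there is no list of
irreducible characters from which one could pass to the limit. Our main
theorem, proved in Section~\ref{sec:main}, says that in type E the
discreteness holds for \emph{all} extreme characters, and that the reflection
functions are the only Thoma characters which survive.

\begin{theorem}\label{thm:main}
Let $\phi$ be an extreme character of $\Sym\infty$. The following are
equivalent:
\begin{enumerate}
\item[(i)] $\phi$ extends to a character of $E(\infty)$;
\item[(ii)] $\phi$ extends to an extreme character of $E(\infty)$;
\item[(iii)] $\phi=\phi_q$ for some $q\in\QQ$.
\end{enumerate}
Moreover, every extreme character of $E(\infty)$ restricts to some $\phi_q$
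with $q\in\QQ$. For a given $q\in\QQ$ there is exactly one such extreme
character if $|q|\ge1/2$, and a continuum of them if $|q|\le1/3$.
\end{theorem}

The extension of $\phi_{1/2}$ is $w\mapsto2^{-\rank(w-1)}$, where the rank is
taken in the reflection representation modulo $2$. We do not parametrize all
the extensions for $|q|\le1/3$.

The proof rests on one inequality between the values of a character on a
$3$-cycle and on a double transposition (Lemma~\ref{lem:key}). It comes from a
Gram matrix, in the spirit of \cite{CGSS}. We combine it with averages of
transpositions, which Okounkov \cite{Ok} and Gohm and K\"ostler \cite{GK} used
in their proofs of Thoma's theorem. In type E these averages converge to
scalars, so every extreme character is a Markov trace. The closest earlier
result known to us is Green's theorem \cite{Gr} that the Temperley--Lieb
algebras of type $E_n$ carry a unique Markov trace. Once the Markov property
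is established, our uniqueness statement at $q=1/2$ is a specialization of his
result, for which we include a direct proof.

In Section~\ref{sec:app} we apply the inequality in finite rank. Call the
characters $1$ and $\sgn$ \emph{linear}. Let $\rho_n$ be the supremum of
$|\chi(s_1)|$ over the non-linear extreme characters of $E(n)$. Let $d_n$ be
the least dimension greater than $1$ of an irreducible unitary representation
of $E(n)$.

\begin{theorem}\label{thm:finite}
There are absolute constants $c,C>0$ such that for all $n\ge6$
\[
\frac12-\frac{n+2}{2^n}\le\rho_n\le\frac12+\frac9{2n}+\frac C{n^2},
\qquad\qquad c\,\frac{2^n}{n^{3/2}}\le d_n\le2^n .
\]
\end{theorem}

In types A, B and D the reflection representation has dimension $n$ and
normalized trace $1-2/n$ on a reflection. Type E behaves instead like the
finite groups of Lie type, for which bounds of this form are due to Gluck
\cite{Gl} and to Landazuri and Seitz \cite{LS}. Theorem~\ref{thm:finite}
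covers every finite quotient of $E(n)$, and also the representations with
infinite image. It does not use the classification of finite simple groups.

Finally, in Appendix~\ref{sec:other} we show that among locally finite
triangle-free diagrams $E_\infty$ is the only obstruction to extending Thoma
characters.

\section{Coxeter groups of type E}

\subsection{Preliminaries on simply-laced Coxeter groups}

We refer to \cite{Hu} for the following facts. The Coxeter group $W(\Gamma)$
of a simple graph $\Gamma$ is generated by the vertices, with $s^2=1$,
$(su)^3=1$ for adjacent $s,u$, and $(su)^2=1$ otherwise. An induced subgraph
generates a copy of its own Coxeter group. The \emph{root lattice} $L$ has a
basis $(\alpha_s)_{s\in\Gamma}$ and a bilinear form with
$(\alpha_s,\alpha_u)$ equal to $2$, $-1$ or $0$ according as $s,u$ are equal,
adjacent or neither. The generator $s$ acts on $L$ as $r_{\alpha_s}$, where
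$r_\alpha(x)=x-(x,\alpha)\alpha$. The images of the $\alpha_s$ under the group
form the root system $\Phi=\Phi^+\sqcup-\Phi^+$. Each $w$ changes the sign of
finitely many roots. If $w$ lies in the subgroup of a subgraph, these are
roots of that subgraph.

In $E(\infty)$ we identify $s_i$ with the transposition $(i\ \,i+1)$. The
generator $t$ commutes with $\Sym3$ and with the permutations of
$\{4,5,\dots\}$. We need two facts on conjugacy.
\begin{enumerate}
\item[(C1)] In $E(4)\cong\Sym5$ the elements $t$, $s_3t$, $s_1t$ are conjugate
to $s_1$, $s_1s_2$, $s_1s_3$, respectively.
\item[(C2)] The subgroup $E(3)$ is conjugate to a subgroup of $\Sym\infty$.
Indeed, $E(5)$ has type $D_5$, and its longest element commutes with $s_1,s_2$
and conjugates $t$ to $s_4$.
\end{enumerate}

\subsection{Central functions}

We extend functions on a countable group linearly to its group algebra. A
character $\chi$ determines a unitary representation which generates a von
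Neumann algebra $M_\chi$, and $\chi$ extends to a faithful normal trace on
$M_\chi$. We use the same symbols for group elements and for their images in
$M_\chi$. The character is extreme if and only if $M_\chi$ is a factor, and
every character is an integral of extreme ones, called its \emph{components}
(see \cite{BH}). In particular, the normalized trace of a finite dimensional
irreducible unitary representation is an extreme character.

\subsection{The basic inequality}

\begin{lemma}\label{lem:key}
Let $n\ge4$ and let $\tau$ be a central positive definite function on $E(n)$.
Put $c_3=\tau(s_1s_2)$ and $c_{22}=\tau(s_1s_3)$. Then
\[ (n-4)(c_3-c_{22})\le3\,(\tau(1)-c_{22}). \]
\end{lemma}

\begin{proof}
Put $y_3=t$ and $y_j=(3\,j)\,t\,(3\,j)$ for $4\le j\le n$. Then
$\sigma y_j\sigma^{-1}=y_{\sigma(j)}$ for every permutation $\sigma$ of
$\{3,\dots,n\}$. Let $i\in\{1,2\}$ and let $j,k\ge3$ be distinct. Conjugating
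first by such a permutation and then by an element of $\Sym3$, we get
\[
y_jy_k\sim y_3y_4=s_3t,\qquad
(i\,j)y_k\sim(i\,4)t\sim s_3t,\qquad
(i\,j)y_j\sim(i\,3)t\sim s_1t .
\]
By (C1), $\tau$ takes the values $c_3$, $c_3$ and $c_{22}$ on these elements.
Let $m=n-2$ and consider the self-adjoint elements
\[ X_1=\sum_{j=3}^n(1\,j),\qquad X_2=\sum_{j=3}^n(2\,j),\qquad
   Y=\sum_{j=3}^ny_j . \]
They satisfy
\begin{align*}
\tau(X_i^2)=\tau(Y^2)&=m\tau(1)+m(m-1)c_3,\\
\tau(X_iY)&=mc_{22}+m(m-1)c_3,\\
\tau(X_1X_2)&=mc_3+m(m-1)c_{22}.
\end{align*}
Hence
\[ 0\le\tau\big((X_1+X_2-2Y)^2\big)
   =2m\big[3(\tau(1)-c_{22})-(m-2)(c_3-c_{22})\big]. \qedhere \]
\end{proof}

For a reflection $s$ we write $P_s=(1-s)/2$. This is a projection.

\begin{corollary}\label{cor:key}
Let $n\ge17$, let $\tau$ be as above, and let $s,u\in\Sym n$ be disjoint
transpositions. Then
\[ \tau(P_sP_u)\ge\theta_n\,\tau(P_s),\qquad\text{where }\
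   \theta_n:=\frac14-\frac9{4(n-7)} . \]
\end{corollary}

\begin{proof}
Put $p=\tau(P_s)$ and $b=\tau(P_sP_u)$, so that $\tau(s_1)=\tau(1)-2p$ and
$c_{22}=\tau(1)-4p+4b$. Positivity on the antisymmetrizer of $\Sym3$ reads
$\tau(1)-3\tau(s_1)+2c_3\ge0$, that is, $c_3\ge\tau(1)-3p$. By
Lemma~\ref{lem:key} we have $(n-4)(p-4b)\le12(p-b)$, which is the same as
$(n-16)p\le4(n-7)b$.
\end{proof}

\section{The reflection function and the characters of $E(\infty)$}
\label{sec:main}

In Sections~\ref{sec:restr} and~\ref{sec:constr} we let $W=W(\Gamma)$, where
$\Gamma$ is any connected locally finite graph with an induced subgraph
$E_\infty$. Every element of $W$ then commutes with all but finitely many
$s_j$.

\subsection{Restrictions of extreme characters}\label{sec:restr}

\begin{proposition}\label{prop:markov}
Let $\chi$ be an extreme character of $W$ and let $q=\chi(s_1)$. If $g\in W$
commutes with $s_j$ for all $j>k$, then
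\begin{equation}\label{eq:markov}
\chi\big(g\cdot(i\ \,k+1)\big)=q\,\chi(g),\qquad1\le i\le k .
\end{equation}
The restriction of $\chi$ to $\Sym\infty$ is $\phi_q$, and $q\in\QQ$.
\end{proposition}

\begin{proof}
Let $Q_n\in M_\chi$ be the average of the transpositions in $\Sym n$. A fixed
$w\in W$ commutes with all but $O(n)$ of them, so $\|wQ_n-Q_nw\|\to0$. Every
weak limit point of $(Q_n)$ is therefore central and has trace $q$. Since
$M_\chi$ is a factor, $Q_n\to q$ weakly, and so
$c_{22}=\lim\chi(s_1Q_n)=q^2$. Letting $n\to\infty$ in Lemma~\ref{lem:key}
gives $c_3\le q^2$.

Now let $A_n=\frac1n\sum_{j=k+1}^{k+n}(i\,j)$. Then
\[ \chi\big((A_n-q)^2\big)=\frac1n+\Big(1-\frac1n\Big)c_3-q^2\le\frac2n . \]
Since $g$ commutes with the permutations of $\{k+1,k+2,\dots\}$, the left side
of \eqref{eq:markov} equals $\chi(gA_n)$ for every $n$. The Cauchy--Schwarz
inequality gives \eqref{eq:markov}.

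Each $\sigma\in\Sym{k+1}\setminus\Sym k$ can be written as
$g\cdot(i\ \,k+1)$ with $g\in\Sym k$ and $\lR(g)=\lR(\sigma)-1$. By induction
$\chi=\phi_q$ on $\Sym\infty$. Positivity on the symmetrizer and the
antisymmetrizer of $\Sym n$ now gives
\[ 0\le\sum_{\sigma\in\Sym n}(-|q|)^{\lR(\sigma)}
    =\prod_{j=1}^{n-1}(1-j|q|) \]
for all $n$. If $q\notin\QQ$, this fails for $n-1=\lceil1/|q|\rceil$.
\end{proof}

\begin{lemma}\label{lem:comp}
If a character of $W$ restricts to $\phi_q$, then so do almost all of its
components.
\end{lemma}

\begin{proof}
A component restricts to some $\phi_{q'}$. Evaluating at $s_1$ and at $s_1s_3$
shows that $q'$ has mean $q$ and second moment $q^2$. Hence $q'=q$ almost
surely.
\end{proof}

\subsection{Construction of characters}\label{sec:constr}

For $N\ge1$ let $\Omega_N=\Hom(L,\Z/N\Z)$, with its Haar probability measure
and the action $(w\omega)(x)=\omega(w^{-1}x)$. This is a finite analogue of
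the action of $E(n)$ on marked cubic curves \cite{Mc}. We twist it by a
weighted version of the cocycle of inversions which underlies \cite{BJS}. For
an odd function $\psi\colon\Z/N\Z\to\R$ put
\[
\kappa(w,\omega)=\frac12\sum_{\alpha\in\Phi}
\big(\mathbf 1_{\Phi^+}(\alpha)-\mathbf 1_{\Phi^+}(w\alpha)\big)\,
\psi(\omega(\alpha)),\qquad
\chi_{N,\psi}(w)=\int_{\{\omega:\,w\omega=\omega\}}
e^{i\kappa(w,\omega)}\,d\omega .
\]
The sum has finitely many non-zero terms.

\begin{proposition}\label{prop:exist}
The function $\chi_{N,\psi}$ is a character of $W$ which restricts to
$\phi_{1/N}$.
\end{proposition}

\begin{proof}
Since $(w\omega)(w\alpha)=\omega(\alpha)$, we have
$\kappa(vw,\omega)=\kappa(v,w\omega)+\kappa(w,\omega)$. Thus
$\kappa(\cdot,\omega)$ is a homomorphism from the stabilizer of $\omega$ to
$\R$. The function $e^{i\kappa(\cdot,\omega)}$, extended by zero outside the
stabilizer, is therefore positive definite, and so is $\chi_{N,\psi}$. The
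same identity gives $\kappa(vwv^{-1},v\omega)=\kappa(w,\omega)$ when
$w\omega=\omega$. As the measure is invariant, $\chi_{N,\psi}$ is central.

Let $\sigma\in\Sym n$. It has finite order, so $\kappa(\sigma,\omega)=0$ when
$\sigma\omega=\omega$. Hence $\chi_{N,\psi}(\sigma)$ is the probability that
$\omega$ vanishes on $(\sigma-1)L$. Write $\alpha_{s_j}=e_j-e_{j+1}$ for
$j\le n$, and let $L_\sigma$ be spanned by the $e_j-e_k$ with $j,k$ in one
cycle of $\sigma$. This is a direct summand of $L$ of rank $\lR(\sigma)$. We
have $(\sigma-1)L\subset L_\sigma$, because $\sigma$ is a product of
reflections in roots from $L_\sigma$. Equality holds because
$(\sigma-1)(e_j-e_{n+1})=e_{\sigma(j)}-e_j$. So the probability is
$N^{-\lR(\sigma)}$.
\end{proof}

\subsection{The number of extensions}

From now on $W=E(\infty)$. We denote by $L_n$ and $\Phi_n$ the root lattice
and the root system of $E(n)$.

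\begin{proposition}\label{prop:many}
If $q=0$, or $q=1/N$ with $N\ge3$, then $\phi_q$ has a continuum of extreme
extensions to $E(\infty)$.
\end{proposition}

\begin{proof}
The group $E(9)$ is the affine Weyl group of type $E_8$. Thus
$L_9=L_8\oplus\Z\delta$ with $\delta$ orthogonal to $L_9$, and
$\Phi_9=\{\alpha+k\delta:\alpha\in\Phi_8,\ k\in\Z\}$. The root
$\alpha+k\delta$ is positive when $k>0$, or when $k=0$ and $\alpha$ is
positive \cite[Chapter 6]{Kac}. Fix $\gamma\in\Phi_8$. The element
$T_0=r_{\gamma+\delta}r_\gamma$ acts on $L_9$ by $x\mapsto x+(x,\gamma)\delta$.
It preserves $L_{10}$ and fixes $\alpha_{s_j}$ for $j\ge10$. Hence some power
$T=T_0^m$, $m\ge1$, acts trivially on $L/NL$ and on $\Omega_N$. It follows
that
\[ \chi_{N,\psi}(T^k)=\int_{\Omega_N}e^{ik\kappa(T,\omega)}\,d\omega,
   \qquad k\in\Z . \]
So the spectral measure of $T$ with respect to $\chi_{N,\psi}$ is the
distribution of $e^{i\kappa(T,\omega)}$.

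With probability $N^{-9}$ we have $\omega(x)=(x,\gamma)\bmod N$ for all
$x\in L_9$. There are $56$ roots $\alpha\in\Phi_8$ with $(\alpha,\gamma)=1$
and one with $(\alpha,\gamma)=2$. For such $\omega$, summation over each
family $\alpha+\Z\delta$ gives
\[
\kappa(T,\omega)=-\frac m2\sum_{\alpha\in\Phi_8}(\alpha,\gamma)\,
\psi(\omega(\alpha))=-m\big(56\,\psi(1)+2\,\psi(2)\big).
\]
Let $N\ge3$ and $x\in\R$, and take $\psi(\pm1)=\pm x$ and $\psi=0$ elsewhere.
The last expression is $-54mx$ if $N=3$, and $-56mx$ if $N>3$. Thus every
point $z$ of the unit circle is an atom of the spectral measure of $T$ for
some $\chi_{N,\psi}$.

The spectral measure for a character is the integral of those for its
components. By Lemma~\ref{lem:comp}, $z$ is an atom for some extreme extension
of $\phi_{1/N}$. A probability measure has only countably many atoms, so there
is a continuum of such extensions.

For $q=0$, multiply $\chi_{3,\psi}$ by the indicator function of the kernel of
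the action on $\Omega_3$. This normal subgroup contains $T$ and meets
$\Sym\infty$ trivially. The product is a character which restricts to
$\phi_0$ and gives $T$ the same spectral measure, so the same argument
applies.
\end{proof}

The next statement corresponds to Green's theorem \cite{Gr}. The analysis of
words in its proof is a cyclic version of the one used for fully commutative
elements in \cite{St}.

\begin{proposition}\label{prop:unique}
The function $\phi_{1/2}$ has at most one extreme extension to $E(\infty)$.
\end{proposition}

\begin{proof}
Let $\chi$ be such an extension and put $b_s=1-s$. For adjacent generators
$s,u$ the element $b_sb_ub_s-b_s=1-s-u+su+us-sus$ is positive. By (C1) its
trace is $1-\frac32+\frac24=0$. Hence in $M_\chi$
\begin{equation}\label{eq:TL}
b_s^2=2b_s,\qquad b_sb_ub_s=b_s\ \ (s,u\text{ adjacent}),\qquad
b_sb_u=b_ub_s\ \ (\text{otherwise}).
\end{equation}
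For a word $w$ in the generators let $b_w$ be the corresponding product. These
products span the group algebra. We prove by induction on the length of $w$
that $\chi(b_w)$ does not depend on $\chi$.

As $\chi$ is a trace, we regard $w$ as a cyclic word. If $s$ occurs at least
twice, an \emph{$s$-gap} is an arc between two consecutive occurrences of $s$.
If some $s$-gap contains at most one occurrence of a neighbour of $s$, then
\eqref{eq:TL} shortens the word. So we may assume that
\begin{equation}\tag{$\star$}
\text{every $s$-gap contains at least two occurrences of neighbours of $s$.}
\end{equation}
If only $t,s_1,s_2$ occur, then $\chi(b_w)$ is determined by (C2). Otherwise
let $k\ge3$ be the largest index such that $s_k$ occurs. If it occurs once,
then \eqref{eq:markov} removes it at the cost of a factor $\frac12$. It
remains to show that $s_k$ cannot occur more than once.

Let $m_j$ be the number of occurrences of $s_j$, and suppose that $m_k\ge2$.
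By $(\star)$ we have $2m_j\le m_{j-1}+m_{j+1}$ whenever $j\ge4$ and $m_j\ge2$.
Since $m_{k+1}=0$, descending induction gives $m_3\ge2$ and $m_3>m_4$.

For $j\ge4$, an $s_j$-gap without $s_{j-1}$ contains an $s_{j+1}$-gap without
$s_j$. This cannot continue beyond $j=k$, so every $s_4$-gap contains $s_3$.
Every $t$-gap contains $s_3$ by $(\star)$. So does every $s_2$-gap, as
otherwise it would contain an $s_1$-gap without $s_2$. Therefore an $s_3$-gap
contains each of $t,s_2,s_4$ at most once.

Since $m_3>m_4$, some $s_3$-gap $G$ misses $s_4$, and so it contains $t$ and
$s_2$. Consider the $s_3$-gaps just before and just after $G$, which may
coincide. They miss $t$, because a $t$-gap contains $s_3$ at least twice.
Hence they contain $s_2$. The two $s_2$-gaps which meet at the letter $s_2$ of
$G$ thus contain $s_3$ only once each, so both contain $s_1$. This produces an
$s_1$-gap with a single $s_2$, contrary to $(\star)$.
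\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:markov}, every extreme character of $E(\infty)$
restricts to some $\phi_q$ with $q\in\QQ$. So if (i) holds, then $\phi$ is an
integral of such functions. Being extreme, it is one of them, which is (iii).
The implication (ii)$\Rightarrow$(i) is trivial.

Multiplication by $\sgn$ preserves extreme characters and changes $q$ to $-q$,
so we may assume that $q\ge0$. The character $\chi_{N,0}$ extends
$\phi_{1/N}$, and the indicator function of the identity extends $\phi_0$.
Lemma~\ref{lem:comp} now gives (iii)$\Rightarrow$(ii). If $q=1$, then all
generators equal $1$ in $M_\chi$, so $\chi=1$. The other values of $q$ are
covered by Propositions~\ref{prop:many} and~\ref{prop:unique}. In particular
$\chi_{2,0}$ is extreme, and it is the extension of $\phi_{1/2}$ described in
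the introduction.
\end{proof}

\begin{remark}
A non-trivial extreme character of $E(\infty)$ has $\chi(s_1)\le1/2$.
Integrating, we get $|1-\chi(w)|\le4(1-\chi(s_1))$ for every character $\chi$
and every $w$. Suppose that $f\ge0$ is central, $f(1)=0$, and $q^f$ is positive
definite for all $0<q<1$. Letting $q\to1$ gives $f\le4f(s_1)$. So no unbounded
central length on $E(\infty)$ has the property which Haagerup proved for the
word length.
\end{remark}

\section{Applications}\label{sec:app}

In this section we prove Theorem~\ref{thm:finite}. After adjusting $c$ and $C$
it suffices to prove the bounds involving them for large $n$. All implied
constants are independent of the character.

\subsection{Character ratios}

Let $n\ge104$ and $J=\lfloor n/4\rfloor$. The transpositions
$s_{n-1},s_{n-3},\dots$ are disjoint. We put
\[ P_j=P_{s_{n-2j+1}},\qquad R_k=(1-P_1)\cdots(1-P_k),\qquad R_0=1 . \]

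\begin{proposition}\label{prop:ratio}
Let $\chi$ be a character of $E(n)$ whose representation has no non-zero
invariant vector. Then
\begin{align}
\chi(R_k)&\le5\,(4/5)^k+n\,(4/5)^{J-2}\qquad(0\le k\le J),\label{eq:R}\\
\chi(s_1)&\le\frac12+\frac9{2n}+O(n^{-2}).\label{eq:ratio}
\end{align}
\end{proposition}

\begin{proof}
Put $u_k=\chi(R_kP_{k+1})=\chi(R_k)-\chi(R_{k+1})$ for $k\le J$. The
projection $R_k$ commutes with $E(n-2k)$, so $w\mapsto\chi(R_kw)$ is central
and positive definite on $E(n-2k)$. By Corollary~\ref{cor:key},
\begin{equation}\label{eq:cond}
\chi(R_kP_{k+1}P_s)\ge\theta_{n-2k}\,u_k
\quad\text{for every transposition }s\in\Sym{n-2k-2}.
\end{equation}
Here $\theta_{n-2k}\ge1/5$, since $n-2k\ge52$. By conjugation
$\chi(R_kP_{k+2})=u_k$, and so
\[ u_{k+1}=u_k-\chi(R_kP_{k+1}P_{k+2})\le\tfrac45u_k . \]
Hence $u_k\le(4/5)^k$.

Next we bound $\chi(R_J)$. For each of the $n$ generators $s$ of $E(n)$, let
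$R^s$ be a product of $J-2$ factors of $R_J$ whose transpositions differ from
$s$ and commute with it. Then $P_sR^s$ is a projection of trace $u_{J-2}$. For
$s=s_j$ this follows by conjugation in $\Sym n$. For $s=t$ we first conjugate
$t$ to $s_1$ inside $E(4)$, which commutes with $R^t$.

The range of $P_sR_J$ lies in that of $P_sR^s$. The left and right supports of
an operator have equal traces, so the right support $f_s\le R_J$ of $P_sR_J$
has trace at most $u_{J-2}$. A vector in the range of $R_J-\bigvee_sf_s$ is
killed by every $P_s$. It is invariant, and hence zero. Therefore
\[ \chi(R_J)\le\sum_s\chi(f_s)\le n\,(4/5)^{J-2}. \]
Adding $u_k+\dots+u_{J-1}$ gives \eqref{eq:R}.

Finally, the projections $R_kP_{k+1}$, $k<J$, are mutually orthogonal and
commute with $P_{s_1}$. We have
$\theta_{n-2k}=\frac14-\frac9{4n}+O((k+1)/n^2)$, and $\sum_k(k+1)u_k$ is
bounded. By \eqref{eq:cond},
\[
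\chi(P_{s_1})\ge\sum_{k<J}\theta_{n-2k}\,u_k
=\Big(\frac14-\frac9{4n}\Big)\big(1-\chi(R_J)\big)+O(n^{-2}).
\]
Since $\chi(s_1)=1-2\chi(P_{s_1})$, this proves \eqref{eq:ratio}.
\end{proof}

The projection onto the invariant vectors is central in $M_\chi$. So if $\chi$
is extreme and non-linear, the proposition applies to both $\chi$ and
$\chi\cdot\sgn$. This proves the upper bound for $\rho_n$.

\subsection{Young diagrams and dimensions}

Let $\lambda$ be a Young diagram with $n$ boxes. Its modified Frobenius
coordinates are $a_j=\lambda_j-j+\frac12$ and $b_j=\lambda'_j-j+\frac12$,
where $j$ runs over the diagonal boxes. They define a probability measure
\[ \nu_\lambda=\sum_j\frac{a_j}n\,\delta_{a_j/n}
              +\sum_j\frac{b_j}n\,\delta_{-b_j/n}. \]
We denote its mean by $m(\lambda)$ and its variance by $v(\lambda)$. Let
$\widehat\chi_\lambda$ be the normalized irreducible character of $\Sym n$. We
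use the asymptotic formula of Vershik and Kerov \cite{VK} (see also
\cite{BO}): for a fixed permutation $\sigma$ with non-trivial cycles of
lengths $k_1,\dots,k_r$,
\begin{equation}\label{eq:VK}
\widehat\chi_\lambda(\sigma)=\prod_{j=1}^r\int x^{k_j-1}\,d\nu_\lambda(x)
+O(1/n)\qquad\text{uniformly in }\lambda .
\end{equation}
The restriction of a character $\chi$ of $E(n)$ to $\Sym n$ is a convex
combination $\sum_\lambda\mathbb P(\lambda)\widehat\chi_\lambda$. Thus $\chi$
defines a random Young diagram.

\begin{lemma}\label{lem:shape}
We have $\mathbb E\,v(\lambda)=O(1/n)$. If $\chi$ is extreme and non-linear
and $n$ is large, then $\mathbb P(|m(\lambda)|>3/4)\le1/4$.
\end{lemma}

\begin{proof}
By \eqref{eq:VK}, $\mathbb E\,v(\lambda)=c_3-c_{22}+O(1/n)$, so the first
claim follows from Lemma~\ref{lem:key}. Expanding $R_{50}$ and using
\eqref{eq:VK} again, we get
\[ \mathbb E\Big(\frac{1+m(\lambda)}2\Big)^{50}=\chi(R_{50})+O(1/n). \]
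By \eqref{eq:R} and Markov's inequality,
$\mathbb P(m(\lambda)>3/4)\le5\,(32/35)^{50}+o(1)<1/8$. The same bound for
$\chi\cdot\sgn$ controls the event $m(\lambda)<-3/4$.
\end{proof}

\begin{lemma}\label{lem:dim}
For every $K$ there is $c>0$ such that $\dim\lambda\ge c\,2^nn^{-3/2}$
whenever $v(\lambda)\le K/n$ and $|m(\lambda)|\le3/4$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such diagrams with $n\to\infty$ and
$\dim\lambda=o(2^nn^{-3/2})$. Transposing and passing to a subsequence, we may
assume that $m=m(\lambda)\to q\in[0,3/4]$. An atom $x$ of $\nu_\lambda$ has
mass at least $|x|$, so
\begin{equation}\label{eq:atom}
|x|\,(x-m)^2\le K/n .
\end{equation}
If $q=0$, this gives $a_1+b_1=o(n)$. By the hook formula
$\dim\lambda\ge n!/(a_1+b_1)^n\ge3^n$ for large $n$, a contradiction.

Let $q>0$. By Chebyshev's inequality, the coordinates whose atoms satisfy
$|x-m|>q/2$ have sum $O(1)$. For large $n$ the other atoms exceed $q/3$. So
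they come from $a_1,\dots,a_N$ for a bounded $N$, which we may take constant.
By \eqref{eq:atom},
\[ \lambda_j=mn+O(\sqrt n)\quad(j\le N),\qquad
   \lambda_1+\dots+\lambda_N=n-O(1). \]
In particular $Nq=1$, so $N\ge2$. Dimension is monotone under inclusion of
diagrams. If $N\ge3$, then $\lambda$ contains a rectangle with $N$ rows of
length $n/N-o(n)$, whose dimension is $N^{n-o(n)}$. If $N=2$, then
\[
\dim\lambda\ge\frac{\lambda_1-\lambda_2+1}{\lambda_1+1}
\binom{\lambda_1+\lambda_2}{\lambda_2},
\]
which is at least a constant times $2^nn^{-3/2}$. Both cases give a
contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:finite}]
Take an irreducible unitary representation of $E(n)$ of finite dimension
greater than $1$, with $n$ large. By Lemma~\ref{lem:shape} and Markov's
inequality, its restriction to $\Sym n$ contains a diagram with
$|m(\lambda)|\le3/4$ and $v(\lambda)\le K/n$, where $K$ is absolute.
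Lemma~\ref{lem:dim} gives the lower bound for $d_n$.

For the two remaining bounds let $E(n)$ act on $\Hom(L_n,\Z/2\Z)$. This set
has $2^n$ points, and $s_1$ fixes half of them. Restriction to the span of
$\alpha_{s_1},\dots,\alpha_{s_{n-1}}$ is a two-to-one $\Sym n$-equivariant map
onto the set of subsets of $\{1,\dots,n\}$ modulo complementation. Hence the
number $k$ of $E(n)$-orbits is at most $n+2$. Remove the $k$ trivial summands
from the permutation representation. The normalized trace of $s_1$ on the rest
is
\[ \frac{2^{n-1}-k}{2^n-k}\ge\frac12-\frac{n+2}{2^n}>0 . \]
Some remaining irreducible summand has at least this normalized trace. It is
neither $1$ nor $\sgn$, and its dimension is at most $2^n$.
\end{proof}

\subsection{Actions on finite sets}

\begin{corollary}
Let $E(n)$ act transitively on a finite set $X$ with $|X|>2$. Then
$|X|\ge c\,2^nn^{-3/2}$. If $n$ exceeds an absolute constant, then a
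reflection fixes at most $(\frac12+\frac5n)|X|$ points.
\end{corollary}

\begin{proof}
The abelianization of $E(n)$ has order $2$, so the permutation representation
has a non-linear irreducible summand. This gives the first claim. Let $\chi$
be the normalized trace on the orthogonal complement of the constants. The
proportion of fixed points of $s_1$ is $|X|^{-1}+(1-|X|^{-1})\chi(s_1)$, and
\eqref{eq:ratio} applies to $\chi$.
\end{proof}

\appendix
\section{From type E to other diagrams}\label{sec:other}

Let $\Gamma$ be an infinite, connected, locally finite graph without
triangles, for example a tree. It contains a geodesic ray $v_1,v_2,\dots$,
which generates a copy of $\Sym\infty$ in $W(\Gamma)$. Fix any such ray.

\begin{theorem}
The restrictions to $\Sym\infty$ of the extreme characters of $W(\Gamma)$
\begin{enumerate}
\item[(i)] are exactly the functions $\phi_q$, $q\in\QQ$, if $\Gamma$ has an
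induced subgraph $E_\infty$;
\item[(ii)] include all extreme characters of $\Sym\infty$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
For a vertex $u$ the integer sequence $\operatorname{dist}(u,v_n)-n$ is
non-increasing and bounded below. Call its eventual value $h(u)$ the
\emph{level} of $u$. Levels of adjacent vertices differ by at most one. From
every vertex there is a ray along which the level drops by one at each step
and which eventually follows $(v_n)$.

Suppose first that two vertices in consecutive levels are not adjacent. Take
descending rays $u_0,u_1,\dots$ and $w_{-1},w_0,w_1,\dots$ from them, with
$h(u_j)=h(w_j)$. Since $u_j=w_j$ for large $j$, there is a largest $j$ for
which one of $\{u_j,w_{j-1}\}$ and $\{w_j,u_{j-1}\}$ is defined and is not an
edge. By symmetry let it be the first. Then $u_j\ne w_j$. Both are adjacent to
$w_{j+1}$, so they are not adjacent to each other. Thus $u_j$ and
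$w_{j-1},w_j,w_{j+1},\dots$ form an induced $E_\infty$ whose tail eventually
follows $(v_n)$. A central function on the symmetric group of a ray is
determined by its restriction to the group of any subray. So
Propositions~\ref{prop:markov} and~\ref{prop:exist} and Lemma~\ref{lem:comp}
give the conclusion of (i), as in the proof of Theorem~\ref{thm:main}.

Suppose now that any two vertices in consecutive levels are adjacent. Vertices
of one level have a common neighbour, so they are not adjacent, and they have
the same neighbours. Then $\Gamma$ has no induced $E_\infty$: two of
$t,s_2,s_4$ would lie in one level, but their neighbours in $E_\infty$ are
different. Sending $u$ to the transposition of $h(u)$ and $h(u)+1$ defines a
homomorphism of $W(\Gamma)$ onto the finitary symmetric group of an infinite
interval of $\Z$. It preserves cycle types on $\Sym\infty$. Pulling back the
Thoma characters gives the conclusion of (ii).
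\end{proof}

\subsection{Concluding remarks}

Three problems remain open here. The first is to parametrize the extreme
extensions of $\phi_q$ for $|q|\le1/3$; we do not claim that the construction
of Section~\ref{sec:constr} gives all of them. The second is to decide whether
the factor $n^{-3/2}$ in Theorem~\ref{thm:finite} can be removed. The third is
to find the Thoma parameters for the diagram with labels $5,3,3,\dots$, which
contains no $E_\infty$ and whose group does not retract onto $\Sym\infty$.

\end{document}
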